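\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\gl}{\mathfrak{gl}}

\begin{document}

\title{Angular Momenta of Relative Equilibria and an Elementary Proof of Real Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Chenciner and Jim\'enez-P\'erez \cite{CJ}, the angular momentum spectra of the rigid motions of a central configuration fill a convex polytope. Heckman and Zhao \cite{HZ} deduced this from the O'Shea--Sjamaar convexity theorem \cite{OS} for a pair of real reductive Lie algebras. We prove the latter theorem, and hence the former, by linear algebra and first derivatives. The key point is that the lowest eigenspace of a shifted Casimir operator contains a highest weight vector. We also give a short proof of the Heckman--Zhao formula for the pushforward measure.
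\end{abstract}

\section{Introduction}

A central configuration $x$ of $n$ bodies in an even dimensional Euclidean space $E$ can move rigidly in many ways. After a rescaling, each orthogonal complex structure $J$ on $E$ gives a solution $\exp(tJ)x$ of Newton's equations. Chenciner conjectured that the spectra of the angular momenta of these solutions form a convex polytope \cite{C}, and he proved this with Jim\'enez-P\'erez \cite{CJ}. Heckman and Zhao \cite{HZ} recognized this set as the moment polytope of a real isospectral class, to which the theorem of O'Shea and Sjamaar \cite{OS} applies.

The first proof depends on the solution of Horn's problem. The second depends on the nonabelian convexity theorem and on its extension to real loci. This note gives a proof that needs none of these results. It works in the generality of \cite{HZ}, for every pair of real reductive Lie algebras and every isospectral class, with no rationality or genericity assumption. The only background is the root space decomposition, which for the $n$-body problem amounts to triangular matrices.

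The proof consists of three extremal problems. Minimizing a quadratic form on a space of tensors approximates any point of the moment set by a rescaled highest weight. Maximizing a product of two matrix coefficients turns a convex combination of highest weights back into a value of the moment map. This gives convexity. Minimizing the distance to the moment set then shows that it is a polytope.

The last section treats the pushforward formula of \cite{HZ}, and is not needed for convexity. We do not reprove the O'Shea--Sjamaar theorem for general symplectic manifolds, nor the explicit inequalities for the polytope that come with \cite{CJ}.

\section{Central configurations and their angular momenta}

Let $E$ have dimension $2p$. View a configuration $x=(x_1,\dots,x_n)$ with center of mass $0$ as a linear map $\mathbb{R}^n\to E$, and let $m$ be the diagonal matrix of the masses. The configuration is \emph{central} if its Newtonian acceleration is a negative multiple of $x$. We scale $x$ so that this acceleration is $-x$. For any $J$ with $J^*=-J=J^{-1}$, the motion $z(t)=\exp(tJ)x$ then solves Newton's equations. Its angular momentum is
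\[ L=\dot z mz^*-zm\dot z^*=JX+XJ,\qquad X=xmx^*. \]
The operator $LJ^*=X+JXJ^*$ is Hermitian on the complex space $(E,J)$. Its eigenvalues $\nu_1\geq\dots\geq\nu_p$ are called the \emph{real spectrum} of $L$.

\begin{theorem}\label{thm:spectra}
As $J$ runs over the orthogonal complex structures on $E$, the real spectra of $L$ form a convex polytope in $\mathbb{R}^p$.
\end{theorem}

In \cite{CJ} this set is enclosed between two polytopes coming from Horn's problem, which agree by a lemma of Fomin, Fulton, Li and Poon \cite{FFLP}. We start instead from the change of variables used in \cite{C,HZ}. Fix one orthogonal complex structure $j$. The others are $J=k^*jk$ with $k\in\mathrm{O}(E)$, and
\[ k(X+JXJ^*)k^*=Y+jYj^*,\qquad Y=kXk^*. \]
Since $X$ commutes with a reflection, the same operators $Y$ arise from $k\in\mathrm{SO}(E)$. The map $\mu(Y)=(Y+jYj^*)/2$ projects the symmetric operators orthogonally onto those commuting with $j$. So we must study the ordered spectra of the Hermitian matrices $2\mu(kXk^*)$ for $k\in\mathrm{SO}(E)$.

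\section{The convexity theorem and its proof}

Now let $E$ be a Euclidean space of any dimension $d$. We give $\gl(E)$ the inner product $(Y,Z)=\tr(YZ^*)$, with norm $|Z|$.

\begin{definition}
A real reductive Lie algebra is a subalgebra $\fg<\gl(E)$ closed under $Z\mapsto Z^*$. We write $\fg=\fk\oplus\fs$ for its skew and symmetric parts. The connected group $K<\mathrm{SO}(E)$ with Lie algebra $\fk$ is assumed to be compact.
\end{definition}

Choose a maximal commutative subspace $\fa\subset\fs$. A \emph{root} is a nonzero $\alpha\in\fa$ for which
\[ \fg_\alpha=\{R\in\fg;\ [H,R]=(\alpha,H)R\text{ for all }H\in\fa\} \]
is nonzero. Fix $H_0\in\fa$ orthogonal to no root, and write $\alpha>0$ if $(\alpha,H_0)>0$. Put
\[ \fa_+=\{H\in\fa;\ (\alpha,H)\geq0\text{ for all }\alpha>0\},\qquad
\fb=\fa\oplus\bigoplus_{\alpha>0}\fg_\alpha. \]
The last sum is orthogonal. We use three textbook facts \cite[Ch.~VI, VII]{Kn}.
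\begin{itemize}
\item[(a)] $\fg=\fk\oplus\fb$. In particular $\fs=\{B+B^*;\ B\in\fb\}$.
\item[(b)] An element of $\fs$ that commutes with an interior point of $\fa_+$ lies in $\fa$.
\item[(c)] The reflection of $\fa$ in a root is induced by an element of $K$, and every $K$-orbit in $\fs$ meets $\fa_+$ exactly once.
\end{itemize}

\begin{example}\label{ex}
Let $\fg$ consist of the operators commuting with $j$, viewed as complex $p\times p$ matrices. Then $K=\mathrm{U}(p)$, and $\fs$ is the space of Hermitian matrices. For $\fa_+$ we take the real diagonal matrices with weakly decreasing entries, and for $\fb$ the upper triangular matrices with real diagonal. Here {\rm(a)}, {\rm(b)} and {\rm(c)} are elementary linear algebra.
\end{example}

\begin{theorem}\label{thm:main}
Let $\fg<\fg'$ be real reductive Lie algebras in $\gl(E)$. Let $X\in\fs'$ and $\fX'=\{kXk^*;\ k\in K'\}$, and let $\mu$ be the orthogonal projection of the symmetric operators onto $\fs$. Then
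\[ \Delta=\mu(\fX')\cap\fa_+ \]
is a convex polytope.
\end{theorem}

Note that $\mu$ is $K$-equivariant, and that $(Z,Y)=(Z,\mu(Y))$ for all $Z\in\fg$ and all symmetric $Y$. For $\fg'=\gl(E)$ and $\fg$ as in Example \ref{ex}, the set of real spectra is $2\Delta$. Thus Theorem \ref{thm:main} contains Theorem \ref{thm:spectra}.

For complex Lie algebras Theorem \ref{thm:main} goes back to Heckman \cite{H}, with generalizations by Guillemin and Sternberg \cite{GS}, Mumford \cite{N}, Kirwan \cite{Ki} and Brion \cite{B}. O'Shea and Sjamaar \cite{OS} obtained the real case by showing that $\Delta$ is a slice of the complex moment polytope. Paradan \cite{P} gave a shorter proof of this reduction for K\"ahler manifolds, based on the Kirwan--Ness stratification. Heinzner and Sch\"utzdeller \cite{HS} treat real projective actions by means of slice theorems and stratifications.

We keep the classical plan of comparing $\Delta$ with highest weights \cite{H,GS,N,B}. In that plan one normally uses geometric invariant theory to produce highest weight vectors, and finite generation to obtain a polytope. Lemmas \ref{lem:min} and \ref{lem:near} replace these two steps, and they work directly over $\mathbb{R}$.

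The individual steps have precedents. Lemma \ref{lem:min} is a variational form of the second moment estimate of O'Donnell and Wright \cite[Theorem 1.1]{OW} for the unitary group. It is also related to the minimal uncertainty of highest weight vectors \cite{DF} and to the laws of large numbers in \cite{KW,FW}. Lemma \ref{lem:max} adapts the known device of maximizing the norm of a highest weight section \cite{B,GSj}, which is applied to real loci in \cite[Section 3]{G}. The nearest point condition that begins the proof of Lemma \ref{lem:near} occurs in \cite[Section 5]{HS} and \cite{P}, in the tradition of \cite{Ki}.

\subsection*{Tensors attached to an isospectral class}

All representations below are finite dimensional, with an inner product $\langle\cdot,\cdot\rangle$ for which $Z^*$ acts as the adjoint of $Z$. They need not be irreducible. We call $\kappa\in\fa$ a \emph{highest weight} of a representation of $\fg$ if some vector $u\neq0$ satisfies
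\[ Bu=(B,\kappa)u\quad\text{for all }B\in\fb. \]

We may assume that $X$ is nonnegative. Indeed, replacing $\fg'$ by $\fg'+\mathbb{R}I$ and $X$ by $X+cI$ only translates $\Delta$, because $\mu(I)$ is orthogonal to $[\fg,\fg]$ and hence central in $\fg$.

Let $e_1,\dots,e_d$ be an orthonormal eigenbasis of $X$, with eigenvalues $\sigma_1\geq\dots\geq\sigma_d$. Put $\sigma_{d+1}=0$ and $c_i=\sigma_i-\sigma_{i+1}$. Then $X=\sum c_iP_i$, where $P_i$ is the orthogonal projection onto the span $E_i$ of $e_1,\dots,e_i$. For a positive integer $N$ define
\[ X_N=\sum_i\lfloor Nc_i\rfloor P_i,\qquad
v_N=\bigotimes_i\omega_i^{\otimes\lfloor Nc_i\rfloor},\qquad
\omega_i=e_1\wedge\dots\wedge e_i. \]
So $X_N=NX+O(1)$, and $v_N$ is a unit vector in a tensor product of exterior powers of $E$. The Lie algebra $\gl(E)$ acts on this space by the Leibniz rule.

\begin{lemma}\label{lem:tensor}
Let $k\in K'$, $w=kv_N$ and $Y=kX_Nk^*$. For each $Z\in\fg'$ there is an $A\in\fk'$ such that
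\[ Zw=(Z,Y)w+Aw,\qquad \|Aw\|\leq C\sqrt N\,|Z|, \]
where $C$ depends only on $X$.
\end{lemma}

\begin{proof}
By conjugation we may take $k=1$. Let $Z_-$ be the component of $Z$ in the negative eigenspaces of $\ad X$ on $\fg'$, and put $A=Z_--Z_-^*$. Then $Z-A$ lies in the sum of the nonnegative eigenspaces, so it preserves $E_i$ whenever $c_i>0$. It therefore multiplies $\omega_i$ by $\tr((Z-A)P_i)=(Z,P_i)$, and the identity follows.

By the Leibniz rule, $Av_N$ is a sum of at most $N\sigma_1$ terms, each of norm $O(|Z|)$. These terms are mutually orthogonal since $\langle A\omega_i,\omega_i\rangle=0$. This gives the bound.
\end{proof}

In particular, the real linear span $V_N$ of $K'v_N$ is a representation of $\fg'$, and so of $\fg$.

\subsection*{Convexity}

The first lemma produces highest weights, and the second converts them into values of $\mu$.

\begin{lemma}\label{lem:min}
Let $V\neq0$ be a representation of $\fg$, let $(Z_i)$ be an orthonormal basis of $\fg$, and let $\xi$ be an interior point of $\fa_+$. Then $V$ has a highest weight $\kappa$ such that, for every unit vector $w\in V$,
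\[ |\kappa-\xi|^2\leq\sum_i\|Z_iw-(Z_i,\xi)w\|^2. \]
\end{lemma}

\begin{proof}
The right hand side is $\langle Tw,w\rangle$, where $T$ is the symmetric operator
\[ T=\Omega-2\xi+|\xi|^2,\qquad \Omega=\sum_iZ_i^*Z_i, \]
all products being taken in $\mathrm{End}(V)$. The bases $(Z_i^*)$ and $(Z_i)$ are dual for the invariant form $\tr(YZ)$ on $\fg$. Hence $\Omega$ is the Casimir operator, which commutes with $\fg$ and does not depend on the basis.

Let $\varepsilon$ be the least eigenvalue of $T$. Since $T$ commutes with $\fa$, there are a unit vector $u$ and a $\kappa\in\fa$ with $Tu=\varepsilon u$ and $Hu=(H,\kappa)u$ for $H\in\fa$. For $\alpha>0$ and $R\in\fg_\alpha$ we have
\[ TRu=\bigl(\varepsilon-2(\alpha,\xi)\bigr)Ru. \]
As $(\alpha,\xi)>0$, this forces $Ru=0$. So $\kappa$ is a highest weight. Now let $(Z_i)$ contain a basis of $\fa$. Keeping only those terms of the sum gives $|\kappa-\xi|^2\leq\langle Tu,u\rangle=\varepsilon\leq\langle Tw,w\rangle$.
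\end{proof}

\begin{lemma}\label{lem:max}
Let $\kappa_1,\kappa_2$ be highest weights of $\fg$ in $V_N$, and let $t_1,t_2>0$ have sum $1$. Then $t_1\kappa_1+t_2\kappa_2=\mu(kX_Nk^*)$ for some $k\in K'$.
\end{lemma}

\begin{proof}
Let $u_1,u_2\in V_N$ be corresponding highest weight vectors. By the definition of $V_N$, neither of the real analytic functions $f_i(k)=\langle kv_N,u_i\rangle$ vanishes identically on $K'$. Since $K'$ is connected, their product does not either. So $|f_1|^{t_1}|f_2|^{t_2}$ has a positive maximum at some $k\in K'$. Put
\[ w=kv_N,\qquad Y=kX_Nk^*,\qquad
u=\frac{t_1u_1}{\langle w,u_1\rangle}+\frac{t_2u_2}{\langle w,u_2\rangle}. \]
Then $\langle w,u\rangle=1$, and the vanishing of the logarithmic derivative at $k$ says that $\langle Aw,u\rangle=0$ for all $A\in\fk'$. For $B\in\fb$, Lemma \ref{lem:tensor} with $Z=B^*$ now gives
\[ (B,Y)=(B^*,Y)=\langle B^*w,u\rangle=\langle w,Bu\rangle=(B,t_1\kappa_1+t_2\kappa_2). \]
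So the symmetric operator $Y-t_1\kappa_1-t_2\kappa_2$ is orthogonal to $\fb$, and by (a) to $\fs$.
\end{proof}

\begin{proof}[Proof that $\Delta$ is convex]
Let $\lambda=\mu(kXk^*)\in\Delta$, and put $w=kv_N$ and $\xi=N\lambda+H_0$. For fixed $Z\in\fg$ we have $(Z,kX_Nk^*)=(Z,\xi)+O(1)$, so Lemma \ref{lem:tensor} gives
\begin{equation}\label{eq:approx}
\|Zw-(Z,\xi)w\|=O(\sqrt N).
\end{equation}
By Lemma \ref{lem:min}, $V_N$ has a highest weight of the form $N\lambda+O(\sqrt N)$.

Apply this to two points $\lambda_1,\lambda_2\in\Delta$. Lemma \ref{lem:max} provides $k_N\in K'$ with
\[ \mu(k_NX_Nk_N^*)=N(t_1\lambda_1+t_2\lambda_2)+O(\sqrt N). \]
Dividing by $N$, we find $\mu(k_NXk_N^*)\to t_1\lambda_1+t_2\lambda_2$. As $\mu(\fX')$ is compact and $\fa_+$ is convex, the limit lies in $\Delta$.
\end{proof}

\subsection*{Finitely many vertices}

The set $\Delta$ is nonempty, compact and convex. So each $\lambda\in\fa$ has a unique nearest point $\pi(\lambda)\in\Delta$, and $\pi$ is continuous.

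\begin{lemma}\label{lem:near}
There are finitely many affine maps $\pi_1,\dots,\pi_r:\fa\to\fa$ such that $\pi(\lambda)\in\{\pi_1(\lambda),\dots,\pi_r(\lambda)\}$ for every interior point $\lambda$ of $\fa_+$.
\end{lemma}

\begin{proof}
Choose $Y\in\fX'$ minimizing $|\lambda-\mu(Y)|$, and put $\nu=\mu(Y)$ and $\eta=\lambda-\nu$. Differentiation along $A\in\fk'$ gives
\[ 0=(\eta,\mu([A,Y]))=(A,[\eta,Y]). \]
Since $[\eta,Y]\in\fk'$, we get $[\eta,Y]=0$. For $A\in\fk$ we have $\mu([A,Y])=[A,\nu]$, so in the same way $[\lambda,\nu]=[\eta,\nu]=0$. Hence $\nu\in\fa$ by (b). If $(\alpha,\nu)<0$ for some $\alpha>0$, reflection in $\alpha$ would give a point of $\mu(\fX')$ closer to $\lambda$, by (c). Therefore $\nu\in\Delta$, and $\nu=\pi(\lambda)$.

Fix an orthonormal basis of $E$ in which $\fa$ is diagonal. Let
\[ \fz=\{H\in\fa;\ H_{ii}=H_{ll}\text{ whenever }\eta_{ii}=\eta_{ll}\}. \]
Diagonalizing $Y$ within each eigenspace of $\eta$ gives a diagonal matrix $D$, with the same eigenvalues as $X$, such that $(H,\nu)=(H,Y)=(H,D)$ for all $H\in\fz$. Since $\lambda-\nu\in\fz$, the point $\nu$ is the orthogonal projection of $\lambda$ onto the affine space
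\[ \{\zeta\in\fa;\ (H,\zeta)=(H,D)\text{ for all }H\in\fz\}. \]
The space $\fz$ is determined by a partition of $\{1,\dots,d\}$, and $D$ by an ordering of the eigenvalues of $X$. So only finitely many such projections occur.
\end{proof}

\begin{proof}[Proof that $\Delta$ is a polytope]
Take the $\pi_i$ to be distinct, and for $i\neq l$ choose an affine hyperplane containing $\{\pi_i=\pi_l\}$. These hyperplanes cut the interior of $\fa_+$ into finitely many open convex cells. Each cell is the disjoint union of its relatively closed subsets $\{\pi=\pi_i\}$. By connectedness $\pi$ equals a single $\pi_i$ on the cell, and by continuity also on its closure $Q$. Thus
\[ \Delta\cap Q=\{\lambda\in Q;\ \pi_i(\lambda)=\lambda\} \]
is a bounded polyhedron. The convex set $\Delta$ is the union of these finitely many polytopes, so it is the convex hull of their vertices.
\end{proof}

This completes the proof of Theorems \ref{thm:main} and \ref{thm:spectra}.

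\subsection*{Comparison with the complex class}

The theorem of O'Shea and Sjamaar from which \cite{HZ} deduces Theorem \ref{thm:main} comes out as a by-product. Let $U'$ be the connected group of unitary operators on $E\otimes\mathbb{C}$ with Lie algebra $\fk'+\sqrt{-1}\,\fs'$. Put $\fX'_c=\{gXg^*;\ g\in U'\}$, and extend $\mu$ to the orthogonal projection of the Hermitian operators onto $\fs+\sqrt{-1}\,\fk$.

\begin{theorem}
The set $\mu(\fX'_c)\cap\fa_+$ equals $\Delta$.
\end{theorem}

\begin{proof}
It clearly contains $\Delta$. Conversely, let $\lambda=\mu(gXg^*)\in\fa_+$, so that $\tr(ZgXg^*)=(Z,\lambda)$ for $Z\in\fg$. Apply Lemma \ref{lem:tensor} with $k=1$ to the real and imaginary parts of $g^*Zg$. This gives \eqref{eq:approx} for $\xi=N\lambda+H_0$ and the unit vector $w=gv_N\in V_N\otimes\mathbb{C}$. Complexification does not change the least eigenvalue of $T$, so the inequality of Lemma \ref{lem:min} holds for this $w$. Hence $V_N$ has a highest weight $N\lambda+O(\sqrt N)$. Lemma \ref{lem:max} with $\kappa_1=\kappa_2$ gives $\lambda\in\Delta$ as before.
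\end{proof}

\section{The pushforward measure}

Define $U$ from $\fg$ as $U'$ was defined from $\fg'$. A finite dimensional irreducible unitary representation of $U$ is \emph{spherical} if it has a nonzero $K$-fixed vector. It is a representation of $\fg$ by complex linear extension. Being irreducible, it has a unique highest weight $\kappa\in\fa_+$, and each $H\in\fa_+$ has largest eigenvalue $(H,\kappa)$ on it. The same applies to $U'$, with a chamber $\fa'_+\subset\fs'$.

Let $W_N$ be spherical representations of $U'$ whose highest weights satisfy $\Lambda_N/N\to X$, and let $s_N\in W_N$ be $K'$-fixed unit vectors. Split $W_N$ orthogonally into irreducible representations of $U$. The components of $s_N$ are $K$-fixed, so the nonzero ones lie in spherical summands. Let $m_N(\kappa)$ be their total squared norm in the summands of highest weight $\kappa$.

\begin{theorem}\label{thm:measure}
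For every continuous $K$-invariant function $f$ on $\fs$,
\[ \lim_{N\to\infty}\sum_\kappa m_N(\kappa)f(\kappa/N)=\int_{K'}f(\mu(kXk^*))\,dk, \]
where $dk$ is the Haar measure of mass $1$.
\end{theorem}

This is the formula of Heckman and Zhao \cite[Section 6]{HZ}. They shift highest weights by the Weyl vector, which does not affect the limit. We follow their idea of restricting a spherical function, but use only its Taylor coefficients. This avoids Harish-Chandra's integral formula and Fourier inversion.

\begin{lemma}\label{lem:moments}
Fix $Y\in\fs$ and an integer $r\geq1$, and put $p_{Y,r}(Z)=\int_K(Y,kZk^*)^r\,dk$ for $Z\in\fs$. There is a polynomial $q$ on $\fa$ of degree less than $r$ such that
\[ \langle Y^rs,s\rangle=p_{Y,r}(\kappa)+q(\kappa) \]
whenever $s$ is a $K$-fixed unit vector in a spherical representation $V$ of highest weight $\kappa$. Here $Y^r$ is the power taken in $\mathrm{End}(V)$.
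\end{lemma}

\begin{proof}
Let $u$ be a highest weight vector, and put $F(k)=ku$ for $k\in K$. By (a) we can write $k^*Yk=A(k)+B(k)$ with $A(k)\in\fk$ and $B(k)\in\fb$. Then
\[ YF=(\partial+h)F,\qquad h(k)=(Y,k\kappa k^*), \]
where $\partial$ is the vector field $k\mapsto kA(k)$ on $K$, which does not depend on $V$. Such an identity holds for every element of $\fs$, so the span of $Ku$ is $\fg$-invariant and equals $V$. Hence no nonzero $K$-fixed vector is orthogonal to $u$. It follows that $V^K=\mathbb{C}s$, that $c=\langle u,s\rangle\neq0$, and that $\int_KF\,dk=cs$.

Iteration gives $Y^rF=(\partial+h)^rF$. Pair this with $s$, use $\langle F,s\rangle=c$, integrate over $K$ and cancel $c$. The result is
\[ \langle Y^rs,s\rangle=\int_K(\partial+h)^r1\,dk. \]
Since $h$ is linear in $\kappa$, this is a polynomial in $\kappa$ of degree at most $r$, and its part of degree $r$ is $\int_Kh^r\,dk$.
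\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:measure}]
Suppose $m_N(\kappa)>0$. Then $\kappa$ has the eigenvalue $|\kappa|^2$ on $W_N$, and conjugating $\kappa$ into $\fa'_+$ shows that $|\kappa|^2\leq|\kappa||\Lambda_N|$. So all the probability measures in question are supported in a fixed ball.

For $Y\in\fs$, compute $N^{-r}\langle Y^rs_N,s_N\rangle$ by Lemma \ref{lem:moments}, once for $U$ on each summand and once for $U'$ on $W_N$. This gives
\[ \sum_\kappa m_N(\kappa)\,p_{Y,r}(\kappa/N)=\int_{K'}(Y,k\Lambda_Nk^*/N)^r\,dk+O(1/N). \]
By invariance of the Haar measure, the right hand side tends to $\int_{K'}p_{Y,r}(\mu(kXk^*))\,dk$. Powers of linear forms span the polynomials on $\fs$, so the constants and the $p_{Y,r}$ span the $K$-invariant polynomials. By the Weierstrass theorem and averaging over $K$, these are dense in the continuous $K$-invariant functions on the ball.
\end{proof}

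\subsection*{A question}

Chenciner and Jim\'enez-P\'erez also identify their polytope with the set of spectra of sums of two real symmetric $p\times p$ matrices, with spectra $(\sigma_1,\sigma_3,\dots)$ and $(\sigma_2,\sigma_4,\dots)$. This relation is studied further in \cite{CL}.

\begin{question}
Can this identification be obtained from the spaces $V_N$, without Littlewood--Richardson combinatorics?
\end{question}

\end{document}
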